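# Heavy Mesons in a Random Instanton Gas at Finite Quark Mass

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the instanton-induced mass shift of a quark, and with it the scalar heavy-light coupling, to first order in the density and without expanding in $1/m_Q$. Both are governed by one function of $m_Q\rho$, which joins the 't Hooft zero-mode term to the perimeter law of the Wilson loop. This function obeys a dispersion relation in the quark mass, whose positive weight is the cross section for scattering on one instanton. We bound it from both sides and show that the scalar interaction is attractive for every quark mass. The $1/m_Q$ and $1/m_Q^2$ corrections to the mass shift, and the complete nonlocal on-shell vertex at order $1/m_Q$, are obtained in closed form. For charm, the mass shift and the coupling exceed their static values by 14%.

---

A dilute ensemble of instantons accounts for much of the soft dynamics of light quarks [1]. Its effect on a single quark is understood in two opposite limits. A light quark scatters through the fermionic zero mode, with an amplitude inversely proportional to its mass [2,3]. A static quark undergoes a color rotation, which raises its mass by about 70 MeV, as shown by Diakonov, Petrov and Pobylitsa [4]. Chernyshev, Nowak and Zahed [5] combined the two mechanisms at order $m_Q^0$. They found an attractive heavy-light interaction proportional to the product of the two mass shifts.

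The charm mass is only about twice the inverse instanton size, so corrections to the static limit matter. Recoil and spin terms of order $1/m_Q$ were estimated in [6], and the nonlocal static vertex was developed in [7]. Recently, finite-mass effects were described by a fitted separable vertex, keeping the ordinary-derivative part of the kinetic operator [8]. The chromomagnetic operator was evaluated for a static quark in [9]. The quark determinant has been studied for all masses [10], but we know of no comparable result for the mass shift or the heavy-light coupling.

In this letter we obtain both for arbitrary $m_Q$. Self-duality reduces the problem to a scalar amplitude, for which we derive an exact representation (8), bounds (10) and a dispersion relation (11). We then compute the nonlocal vertex through order $1/m_Q$, and the mass shift through order $1/m_Q^2$, Eq. (30). As in [5], the gas is uncorrelated, radiative corrections are omitted, and the light quark is treated through its zero mode. We write $m=m_Q$ and denote by $n$ the total density of instantons and antiinstantons. The size $\rho$ is set to one in the derivations. Numbers refer to $\rho=1/3$ fm, $n=1$ fm$^{-4}$ and $N_c=3$.

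**1.** Consider one instanton in an $SU(2)$ subgroup of color, in Euclidean space. Let

$$D=\partial-iA,\qquad H=-D^2,\qquad \Delta=(H+m^2)^{-1},\qquad S=(\gamma\cdot D+m)^{-1}.$$

In a self-dual field the Pauli term vanishes on one chirality, whose projector we call $P$. Thus $(\gamma\cdot D)^2P=D^2P$, which gives the representation of Brown and Lee [11],

$$S=\frac{1-P}{m}+\frac1m\,(m-\gamma\cdot D)\,P\Delta\,(m-\gamma\cdot D). \tag{1}$$

In singular gauge, define amputated amplitudes by $S=S_0-S_0\mathcal TS_0$ and $\Delta=\Delta_0-\Delta_0T\Delta_0$. The relation $PSP=m\Delta P$ becomes

$$P(m-i\gamma\cdot p')\,\mathcal T(p',p)\,(m-i\gamma\cdot p)P=m\,T(p',p)\,P .$$

On shell, $m-i\gamma\cdot p=\sum u\bar u$ with $\bar uu=2m$, and the two spinors $Pu$ are linearly independent. Since $P(m-i\gamma\cdot p)P=mP$, we obtain

$$\bar u'\,\mathcal T(p',p)\,u=\frac1m\,T(p',p)\;\bar u'Pu . \tag{2}$$

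The on-shell vertex therefore has the chirality structure of the 't Hooft vertex for any mass. For an antiinstanton, $P\to1-P$.

To first order in $n$, the self-energy is $n\mathcal T(p,p)$ averaged over color orientation and topological charge. The color average replaces a matrix by its trace divided by $N_c$. With $\bar uPu=m$, the on-shell self-energy gives

$$\Delta M_Q=\frac{n}{N_c}\,\frac{F(m)}{m},\qquad F(m)=\tfrac12\,{\rm tr}\,T(p,p)\Big|_{p^2=-m^2}. \tag{3}$$

**2.** We now evaluate $F$. For a quark at rest $e^{ipx}=e^{-mx_4}$, so we introduce

$$K=e^{mx_4}(H+m^2)e^{-mx_4}=H+2mD_4,\qquad K^{-1}(x,y)=e^{m(x_4-y_4)}\Delta(x,y).$$

With $\langle a|b\rangle=\int d^4x\,\frac12{\rm tr}\,a^\dagger b$, the definition of $T$ reads

$$F=\langle 1|K1\rangle-\langle K^\dagger1|K^{-1}|K1\rangle,\qquad K1=A^2-2imA_4 . \tag{4}$$

All functions in (4) are real combinations of $1$ and $i\vec\tau$, so the brackets are real and symmetric.

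Convergence follows from the diamagnetic inequality [12], which bounds the matrix norm of the scalar propagator by the free one:

$$|\Delta(x,y)|\le\Delta_0(x-y). \tag{5}$$

The sources $K1$ and $K^\dagger1$ are $O(|x|^{-2})$ at the origin and $O(|x|^{-3})$ at infinity. The kernel $e^{mx_4}\Delta_0(x)$ has Fourier transform $1/(k^2+2imk_4)$, whose angular average is $2/[k(k+\sqrt{k^2+4m^2})]$. The majorant of the second term in (4) thus behaves as $\int dk$ at small $k$ and $\int dk/k^3$ at large $k$, and is finite.

By dominated convergence, (4) is the limit of the off-shell amplitude with $e^{ipx}=e^{-\mu x_4}$ as $\mu\uparrow m$. The same holds for the color trace of $\mathcal T$, since (1) leads to sources with the same behavior.

The equation $H\psi_0=0$ has a bounded solution. In regular gauge, $A_\mu=\eta^a_{\mu\nu}\tau^ax_\nu/(x^2+1)$, it is

$$\psi_0=\frac{x_4+i\vec\tau\cdot\vec x}{\sqrt{x^2+1}},\qquad D_4\psi_0=f,\qquad D_j\psi_0=i\tau_jf,\qquad f=\frac1{(x^2+1)^{3/2}} . \tag{6}$$

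In singular gauge $\psi_0=|x|/\sqrt{x^2+1}$, so $\chi=1-\psi_0$ falls as $|x|^{-2}$. We have

$$K1=K\chi+2mD_4\psi_0,\qquad K^\dagger1=K^\dagger\chi-2mD_4\psi_0 .$$

Insert these in (4). The two cross terms cancel, and $\langle1|D_41\rangle=\langle\chi|D_4\chi\rangle=0$. This leaves

$$F=\|D1\|^2-\|D\chi\|^2+4m^2\langle D_4\psi_0|K^{-1}|D_4\psi_0\rangle . \tag{7}$$

Since $H\psi_0=0$, we have $\langle D\psi_0|D\chi\rangle=0$. The first two terms therefore equal $\|D\psi_0\|^2=4\int d^4x\,f^2=2\pi^2$. The last term is gauge invariant. Evaluating it in regular gauge gives

$$\boxed{\,F(m)=2\pi^2+4m^2\int d^4x\,d^4y\;f(x)f(y)\,e^{m(x_4-y_4)}\,\tfrac12{\rm tr}\,\Delta(x,y)\,} \tag{8}$$

for every $m>0$.

Call the integral in (8) $I(m)=\langle f|K^{-1}|f\rangle$. The Fourier transform of $f$ is $4\pi^2e^{-k}/k$, so (5) yields

$$|I(m)|\le4\pi^2\int_0^\infty\frac{e^{-2k}\,dk}{k+\sqrt{k^2+4m^2}}<\frac{\pi^2}{m}. \tag{9}$$

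To fix the sign of $I$ we adapt an argument used for diffusion in a flow [13]. Replace $H$ by $H_\epsilon=H+\epsilon$ with $\epsilon>0$. Then

$$K_\epsilon=H_\epsilon^{1/2}(1+2imX)H_\epsilon^{1/2},\qquad X=-iH_\epsilon^{-1/2}D_4H_\epsilon^{-1/2}.$$

The operator $X$ is hermitian and independent of $m$. It is bounded because $-D_4^2\le H$. As $f$ is square integrable and $I_\epsilon$ is real, the spectral theorem gives

$$I_\epsilon(m)=\int\frac{d\mu_\epsilon(\lambda)}{1+4m^2\lambda^2},\qquad d\mu_\epsilon\ge0 .$$

This is a Stieltjes function of $m^2$, that is, one of the form $a/m^2+b+\int d\mu(k)/(k^2+m^2)$ with $a,b,d\mu\ge0$. Pointwise limits of Stieltjes functions are again of this form [14], and $I_\epsilon\to I$ by (5) and dominated convergence.

The bound (9) forces $a=b=0$. The measure is not zero, since $F$ grows linearly with $m$, as shown below. Hence $I>0$, and $F$ increases strictly with $m$. Restoring $\rho$,

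$$\frac{2\pi^2n\rho^2}{N_c\,m}<\Delta M_Q<\frac{2\pi^2n\rho^2}{N_c\,m}\,(1+2m\rho). \tag{10}$$

Writing the measure as $\sigma(k)\,dk/2\pi$, we arrive at

$$\boxed{\,\Delta M_Q=\frac n{N_c}\left[\frac{2\pi^2\rho^2}{m}+\frac{2m}{\pi}\int_0^\infty\frac{\sigma(k)\,dk}{k^2+m^2}\right],\qquad\sigma\ge0 .\,} \tag{11}$$

The first term is the familiar zero-mode contribution [2,3].

The weight is identified as in the forward dispersion relation of potential scattering [15]. The continuation $m\to-ik+0$ turns $e^{-mx_4}$ into a plane wave and $\Delta$ into $(H-k^2-i0)^{-1}$. Then (4) is the forward amplitude for the four-dimensional Hamiltonian $H$, while (11) gives ${\rm Im}\,F=-k\sigma$. By the optical theorem, $\sigma$ is the total cross section averaged over the color doublet.

The partial waves of $H$ come in pairs, labeled by $\nu=\frac32,\frac52,\dots$, each member having degeneracy $\nu^2-\frac14$ [2,10]. With $s=|x|$ they satisfy

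$$\left[-\frac{d^2}{ds^2}+\frac{(\nu\mp\frac12)^2-\frac14}{s^2}\pm\frac{2\nu}{1+s^2}-\frac3{(1+s^2)^2}\right]y=k^2y . \tag{12}$$

The regular solution behaves at infinity as $\sin[ks-\frac\pi2(\nu\pm\frac12)+\frac\pi4+\delta_\nu^\pm]$. In four dimensions the forward amplitude is $4\pi i/k^2$ times the sum of $e^{2i\delta}-1$ over all states. Therefore

$$\sigma(k)=\frac{8\pi}{k^3}\sum_\nu\left(\nu^2-\tfrac14\right)\left(\sin^2\delta^+_\nu+\sin^2\delta^-_\nu\right). \tag{13}$$

The phase shifts of (12), which do not depend on $m$, thus fix the mass shift for all $m$.

**3.** We turn to large $m$ and allow for a momentum transfer. In the Breit frame $\vec p\,'=-\vec p=\vec q/2$, and both quarks have energy $E=(m^2+\vec q^{\,2}/4)^{1/2}$. With $t=x_4$, the operator $K$ becomes

$$K=(2E-D_4)D_4+h,\qquad h=-D_j^2-\vec q^{\,2}/4 .$$

Let $\Psi_\pm$ be the Wilson lines that solve $D_4\Psi_\pm=0$ and tend to $1$ at $t\to\pm\infty$ in singular gauge. Set $\Phi_\pm=e^{\pm i\vec q\cdot\vec x/2}\Psi_\pm$. The product $W=\Psi_+^\dagger\Psi_-$ is the infinite Wilson line. We expand around these functions, in the spirit of the eikonal expansion [16]. Spatial integrals are always done first.

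The incoming solution of $K\varphi=0$ is $\varphi=\Phi_--\xi$, with $\xi=K^{-1}h\Phi_-$. If $K_0$ is the free operator, then $(K-K_0)\varphi=-K_0\varphi$, and the amplitude is a surface term:

$$T=-\left[\int d^3x\,e^{-i\vec p\,'\cdot\vec x}(2E-\partial_4)\varphi\right]_{t=-\infty}^{t=+\infty}=2E\int d^3x\,e^{-i\vec q\cdot\vec x}(1-W)+Z(+\infty).$$

Here $Z(t)=\int d^3x\,\Phi_+^\dagger(2E-D_4)\xi$. It vanishes at $t=-\infty$ and obeys

$$\frac{dZ}{dt}=\int d^3x\left[\Phi_+^\dagger h\Phi_--(h\Phi_+)^\dagger\xi\right].$$

After an integration by parts, the first term becomes

$$\int d^3x\,e^{-i\vec q\cdot\vec x}\left[(D_j\Psi_+)^\dagger D_j\Psi_--\tfrac i2\,\vec q\cdot\vec\nabla W-\tfrac12\,\vec q^{\,2}W\right],$$

and the two terms containing $W$ cancel. Hence

$$T=\int d^3x\,e^{-i\vec q\cdot\vec x}\,\big[2E(1-W)+w\big]-\int d^4x\,(h\Phi_+)^\dagger K^{-1}h\Phi_- , \tag{14}$$

where $w=\int dt\,(D_j\Psi_+)^\dagger D_j\Psi_-$. The last term is of order $1/m$ in the usual power counting, because $K^{-1}=D_4^{-1}/2m+\dots$. For $\vec q=0$ we bound it below.

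To compute $w$ we use regular gauge and the variables

$$r=|\vec x|,\quad c=\sqrt{1+r^2},\quad u=\frac rc,\quad v=1-u^2,\quad t=-c\cot\theta,\quad\hat\tau=\frac{\vec\tau\cdot\vec x}{r}.$$

The transporter from $t_2$ to $t_1$ is $U_{12}=e^{-iu\theta_{12}\hat\tau}$, with $\theta_{12}=\theta_1-\theta_2$. The transformation to singular gauge equals $\pm1$ at $t=\pm\infty$, so

$$W=-e^{-i\pi u\hat\tau}. \tag{15}$$

We also need

$$[D_4,D_j]=-i\mathcal E\tau_j,\quad \mathcal E=\frac2{(x^2+1)^2},\qquad\tau_jU_{12}\tau_j=U_{12}\,g(\theta_{12}),\quad g(\gamma)=1+2e^{2iu\gamma\hat\tau}. \tag{16}$$

Integrating $D_4(D_j\Psi_\pm)=-i\mathcal E\tau_j\Psi_\pm$ from $t=\pm\infty$ gives

$$w=-W\int_{t_1>t_2}dt_1dt_2\,(t_1-t_2)\,\mathcal E_1\mathcal E_2\,g(\theta_{12}).$$

Now $\mathcal E\,dt=2\sin^2\theta\,d\theta/c^3$ and $t_1-t_2=c\sin\theta_{12}/(\sin\theta_1\sin\theta_2)$. Integration at fixed $\gamma=\theta_{12}$ leaves

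$$w=-\frac{2W}{c^5}\int_0^\pi d\gamma\,\sin\gamma\,\big[\sin\gamma+(\pi-\gamma)\cos\gamma\big]\,g(\gamma),$$

which is elementary:

$$w=\frac{2\sin\pi u}{r}-\left(\frac{\pi}{c^3}+\frac{3\pi}{2c^5}\right)W . \tag{17}$$

The spin dependence follows from (2). Between two-component spinors, $\bar u'Pu=E\pm\vec\sigma\cdot\vec q/2$, the sign being set by the chirality. Dividing by $2E$ to pass to nonrelativistic normalization, we find the heavy quark vertex

$$\boxed{\,V_Q(\vec q)=\left(1\pm\frac{\vec\sigma\cdot\vec q}{2m}\right)\int d^3x\,e^{-i\vec q\cdot\vec x}\left[1-W+\frac{w}{2m}\right]+O(m^{-2}).\,} \tag{18}$$

For an antiinstanton, the sign of the spin term and that of $\hat\tau$ are reversed. The profile $w$ contains the full covariant kinetic operator, including the gauge-field terms left out in [8], and has no adjustable parameter. The prefactor is the chromomagnetic term. Its relation to the static profile is the one that underlies the instanton spin potentials of [17].

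At $\vec q=0$, Eq. (14) gives $F=a_0m+a_1+\dots$. We use $r^2dr=u^2v^{-5/2}du$ and, with $J_l\equiv J_l(\pi)$, the Bessel integrals

$$\int_0^1du\,v^{l-\frac12}\,\{\cos\pi u,\;u\sin\pi u\}=\frac{(2l-1)!!}{2\pi^{l-1}}\,\{J_l,\;J_{l+1}\}. \tag{19}$$

The first coefficient is the static result of [4,5],

$$a_0=2\int d^3x\,(1+\cos\pi u)=-\frac{4\pi^3}3\,(\pi J_0+J_1)=27.75 . \tag{20}$$

Comparison with (11) identifies $a_0$, which sets the perimeter law, as the high-energy limit of the cross section. The recoil coefficient follows from (17):

$$a_1=4\pi\int_0^1du\left[\frac{3\pi}2u^2\cos\pi u+\frac d{du}\,\frac{u^2\sin\pi u}{1-u^2}\right]=2\pi^2-12 . \tag{21}$$

**4.** The next coefficient comes from the last term of (14) at $\vec q=0$. The Yang-Mills equation and (16) imply $D_4(D_j^2\Psi_\pm)=-2i\mathcal E\tau_jD_j\Psi_\pm$. Therefore

$$h\Psi_-=2\Psi_-\!\!\int_{t>t_1>t_2}\!\!\mathcal E_1\mathcal E_2\,g(\theta_{12}),\qquad(h\Psi_+)^\dagger=2\Psi_+^\dagger\!\!\int_{t_1>t_2>t}\!\!\mathcal E_1\mathcal E_2\,g(\theta_{12}). \tag{22}$$

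These expressions control the remainder. They give $|h\Psi_-|\le3(\int_{-\infty}^t\mathcal E)^2$. The norm of $h\Psi_-$ in $L^2(d^3x)$ is thus bounded, and is $O(|t|^{-9/2})$ as $t\to-\infty$. The same holds for $h\Psi_+$ with $t\to-t$. By (5), the norm of $K^{-1}$ between the slices $t'$ and $t$ is at most $\min(1,e^{2m(t-t')})/2m$. Both time integrals converge, and the last term of (14) is $O(1/m)$.

Next put $y=D_4^{-1}h\Psi_-$, with the retarded inverse. Then

$$K^{-1}h\Psi_-=\frac1{2m}\left(y-K^{-1}Hy\right).$$

Each covariant derivative in $Hy$ differentiates a field strength, inserts another one, or removes a time integral. The slice norm of $Hy$ is therefore $O(|t|^{-11/2})$ at early times and $O(t)$ at late times. The preceding estimate still converges, so

$$F=a_0m+a_1+\frac{a_2}m+O(m^{-2}), \tag{23}$$

with $a_2=-\frac12\langle h\Psi_+|y\rangle$. Inserting (22),

$$a_2=-\int d^3x\;\tfrac12{\rm tr}\;W\!\!\int_{t_1>t_2>t_3>t_4}\!\!(t_2-t_3)^2\,\mathcal E_1\mathcal E_2\mathcal E_3\mathcal E_4\;g(\theta_{12})\,g(\theta_{34}). \tag{24}$$

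In angular variables the weight in (24) is $16c^{-10}\sin^2\theta_1\sin^2\theta_{23}\sin^2\theta_4$. The ordered integral is then a convolution over five intervals of total length $\pi$. The three factors $\sin^2$ convolve to

$$\omega(z)=\frac{z^2}{16}-\frac3{32}+\left(\frac3{32}-\frac{z^2}{64}\right)\cos2z+\frac{9z}{128}\sin2z .$$

The half trace amounts to setting $\hat\tau=-1$ and taking the real part. The two factors $g$ then convolve to $L+2(1-e^{-2iuL})/(iu)+4Le^{-2iuL}$, with $L=\pi-z$. All the integrals needed follow from

$$Y(u)=\int_0^\pi dz\,\omega(z)\,e^{-2iuL}=-\frac{e^{-i\pi u}\sin\pi u}{32u^3v^3}+\frac{\pi}{32u^2}-\frac{\pi(4+7v)}{256v^2}-\frac{i\pi^2(1+3v)}{128uv} \tag{25}$$

and its moments

$$\mu_0=\int_0^\pi\omega\,dz=\frac{\pi^3}{48}-\frac{35\pi}{256},\qquad\mu_1=\int_0^\pi L\,\omega\,dz=\frac{\pi^4}{192}-\frac{11\pi^2}{256}.$$

In these terms

$$a_2=64\pi\int_0^1du\,u^2v^{5/2}\;{\rm Re}\left\{e^{i\pi u}\left[\mu_1+\frac{2(\mu_0-Y)}{iu}+2iY'\right]\right\}. \tag{26}$$

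We integrate $Y'$ by parts and insert (25). The negative powers of $u$ cancel, leaving

$$\begin{aligned}a_2=64\pi\int_0^1du\,\Big\{&u^2\sqrt v\,\Big[\mu_1v^2+\frac{3\pi^2}{128}(2+7v)\Big]\cos\pi u\\&+\frac u{\sqrt v}\Big[2\mu_0v^3+\frac{\pi^3}{64}v^2(1+3v)-\frac{3\pi}{128}(30v^2-v-4)\Big]\sin\pi u\Big\}.\end{aligned}$$

By (19) this equals $\frac92\pi^3J_1+12\pi^2J_2+(4\pi^3-\frac{1335}8\pi)J_3+(25\pi^2+\frac{105}8)J_4$. The recurrence $J_{l-1}+J_{l+1}=2lJ_l/\pi$ reduces it to

$$a_2=\frac{\pi^3}2J_1+3\pi^2J_2-\frac{135\pi}8J_3+\frac{105}8J_4=3.09 . \tag{27}$$

The dispersion relation offers a check that makes no use of Wilson lines. At large $k$ and fixed $r=\nu/k$, the Langer-corrected WKB expansion of (12), with its first gradient correction, gives

$$\delta^\pm_\nu=\pm\frac\alpha2+\frac{d_1}k\pm\frac{d_2}{k^2}+\dots,\qquad\alpha=\pi(1-u),\quad d_1=\frac{3\pi}{8c^5},\quad d_2=\frac{\pi r\,(2c^4-10c^2+35)}{32c^9}. \tag{28}$$

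The summand of (13) is then even in $\nu$, so the sum may be replaced by an integral. One finds $\sigma=a_0-\tilde a_2/k^2+\dots$, with

$$\tilde a_2=8\pi\int_0^\infty dr\left[\frac{1-\cos\alpha}4-2r^2d_1^2\cos\alpha-2r^2d_2\sin\alpha\right]. \tag{29}$$

Equation (11) requires $\tilde a_2=a_2$. The three terms of (29) are

$$\pi^3J_1,\qquad\tfrac{135}8(\pi J_3-7J_4),\qquad-\tfrac14\left(2\pi^3J_1-12\pi^2J_2+135\pi J_3-525J_4\right),$$

and their sum is exactly (27).

Collecting the coefficients and restoring $\rho$,

$$\boxed{\,\Delta M_Q=\frac{n\rho^3}{N_c}\left[a_0+\frac{2\pi^2-12}{m\rho}+\frac{a_2}{(m\rho)^2}+O\!\left((m\rho)^{-3}\right)\right].\,} \tag{30}$$

For $m_c=1350$ MeV and $m_b=4700$ MeV, the three terms give

$$\Delta M_c\simeq67.6+8.3+1.4=77.3\ {\rm MeV},\qquad\Delta M_b\simeq67.6+2.4+0.1=70.1\ {\rm MeV}.$$

The recoil term for charm is about half of the 16 MeV estimated in [6] for the same parameters. Equation (15) of that work retains the kinetic operator only between the interacting parts of two static propagators, whereas (21) includes all terms of this order.

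**5.** We can now extend the heavy-light interaction of [5] to finite mass. Let $\Gamma_q$ and $\Gamma_Q$ be the bilinear vertices that one instanton induces for the effective fields $\mathbf q$ and $\mathbf Q$. Averaging over independent instantons gives the Euclidean Lagrangian $n\langle\Gamma_q+\Gamma_Q-\Gamma_q\Gamma_Q\rangle$. Let $\Pi$ project on the color doublet of the instanton. At long wavelength

$$\Gamma_q=\frac{N_c\Delta M_q}n\,\bar{\mathbf q}P\Pi\mathbf q+\dots,\qquad\Gamma_Q=\frac{F(m)}m\,\bar{\mathbf Q}P\Pi\mathbf Q+\dots \tag{31}$$

The first is the zero-mode vertex, normalized to the constituent mass $\Delta M_q$. The second follows from (2).

The dots stand for terms proportional to the $SU(2)$ generators. Under the color average these pair only with each other. They form a separate, nonlocal coupling to the light tensor current [9], whose heavy factor through order $1/m$ is the traceless part of (18).

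For the scalar channel, ${\rm tr}\,\Pi={\rm tr}\,\Pi^2=2$ fixes the color average:

$$\langle\Pi\otimes\Pi\rangle=\frac4{N_c^2}\left(1+\beta\,\lambda^a\otimes\lambda^a\right),\qquad\beta=\frac{N_c(N_c-2)}{4(N_c^2-1)} .$$

Adding instantons and antiinstantons, we obtain

$$\mathcal L^E_{qQ}=-\kappa_{qQ}\sum_{\Gamma=1,\gamma_5}\left(\bar{\mathbf Q}\Gamma\mathbf Q\;\bar{\mathbf q}\Gamma\mathbf q+\beta\,\bar{\mathbf Q}\Gamma\lambda^a\mathbf Q\;\bar{\mathbf q}\Gamma\lambda^a\mathbf q\right), \tag{32}$$

$$\kappa_{qQ}=\frac{\Delta M_q\,\Delta M_Q}n=\frac{\Delta M_q\,\rho^2}{N_c}\,\frac{F(m\rho)}m . \tag{33}$$

The relation between the coupling and the two mass shifts therefore holds for every $m$. For $m\to\infty$ and $N_c\to\infty$, the $\gamma_5$ term drops out and $\beta\to1/4$, which reproduces the strength and color structure of [5]. For $m\rho\to0$, $F\to2\pi^2$, and (32) becomes the scalar part of the two-flavor 't Hooft vertex [3].

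In a color-singlet meson the color factor is $1+2\beta(N_c^2-1)/N_c=N_c/2$. The $\Gamma=1$ term thus gives the potential

$$V_{qQ}=-\frac{N_c}2\,\kappa_{qQ}\,\delta^3(\vec r). \tag{34}$$

By (10), it is attractive for all $m$, and always stronger than the zero mode of the heavy quark alone would make it. Relative to the static value, (30) increases it by 14% for charm and 4% for bottom. With $\Delta M_q=420$ MeV, the ratio $\kappa_{qQ}/\kappa_{qq}=\Delta M_Q/2\Delta M_q$ of [5] rises from 0.080 to 0.083 for bottom and 0.092 for charm.

**6.** We have shown that the zero-mode and Wilson-line descriptions of a quark in the instanton gas are two limits of one amplitude. Its dispersion relation determines the mass shift and the scalar heavy-light coupling at any quark mass and fixes their sign. The first two corrections to the static mass shift were found in closed form, with a remainder of order $1/m_Q^3$. At nonzero momentum transfer we obtained the on-shell vertex through order $1/m_Q$, there by the usual power counting.

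These results are of first order in the density. Their use requires $\Delta M_Q\ll m_Q$, or $m_Q\gg\pi\rho\sqrt{2n/N_c}\simeq170$ MeV. For lighter quarks, multiple scattering has to be resummed. For $m_Q\rho$ near or below one, a value of $F$ sharper than the bounds (10) requires integrating (12) numerically, which we have not done. A natural next step is to use the vertex (18) in heavy meson correlators, where it constrains the finite-mass profiles that have so far been fitted.

**References**

[1] E. V. Shuryak, Nucl. Phys. B203 (1982) 93; D. I. Diakonov and V. Yu. Petrov, Nucl. Phys. B272 (1986) 457.

[2] G. 't Hooft, Phys. Rev. D14 (1976) 3432.

[3] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B163 (1980) 46.

[4] D. I. Diakonov, V. Yu. Petrov and P. V. Pobylitsa, Phys. Lett. B226 (1989) 372.

[5] S. Chernyshev, M. A. Nowak and I. Zahed, *Heavy mesons in a random instanton gas*, hep-ph/9409207.

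[6] S. Chernyshev, M. A. Nowak and I. Zahed, *Heavy hadrons and QCD instantons*, hep-ph/9510326.

[7] M. Musakhanov, arXiv:1103.2884; K.-H. Hong et al., arXiv:2410.13279.

[8] K.-H. Hong, Y. Choi, N. Rakhimov and H.-Ch. Kim, arXiv:2606.28702.

[9] N. Rakhimov, K.-H. Hong, H.-Ch. Kim and M. M. Musakhanov, arXiv:2612.34139.

[10] G. V. Dunne, J. Hur, C. Lee and H. Min, hep-th/0407222; Phys. Rev. Lett. 94 (2005) 072001.

[11] L. S. Brown and C. Lee, Phys. Rev. D18 (1978) 2180; L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D17 (1978) 1583.

[12] H. Hess, R. Schrader and D. A. Uhlenbrock, Duke Math. J. 44 (1977) 893.

[13] M. Avellaneda and A. J. Majda, Phys. Rev. Lett. 62 (1989) 753.

[14] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2010), Chapter 2.

[15] N. N. Khuri, Phys. Rev. 107 (1957) 1148.

[16] S. J. Wallace, Ann. Phys. 78 (1973) 190.

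[17] C. G. Callan, R. Dashen, D. J. Gross, F. Wilczek and A. Zee, Phys. Rev. D18 (1978) 4684.
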